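\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{M\"obius kaleidocycles and an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study rings of $n$ congruent hinged links that close up like a M\"obius band. Counting constraints predicts $n-6$ degrees of freedom, but it has been conjectured that at the smallest admissible twist angle exactly one remains. We prove this for all $n\ge 6$: the configuration space is a single circle. It is the real locus of an elliptic curve, on which a refactorization of the monodromy acts as translation by a torsion point. We also find all admissible twist angles, show that for $n\geq 7$ the extremal ring is an unknotted band with three half twists, and prove that it has a limit shape as $n\to\infty$.
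\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A kaleidocycle is a closed chain of $n$ congruent rigid links joined by hinges, in which consecutive hinges make a fixed angle $\alpha$, the \emph{twist angle}. The best known example is the ring of six tetrahedra that can be turned inside out indefinitely. There are $n$ hinge angles and six closing conditions, so a long ring should have $n-6$ degrees of freedom.

Sch\"onke and Fried \cite{SF} observed a striking exception. If the hinge direction is required to come back reversed after one circuit, then the chain can only be closed when $\alpha$ is at least a critical value $\alpha_n$. At this value their computations and physical models show a single degree of freedom, whatever the number of links. These rings are called \emph{M\"obius kaleidocycles}. On the basis of numerical experiments, Kaji, Kajiwara and Park \cite{KKP} conjectured that the configuration space at $\alpha_n$ is a circle, that this circle is an orbit of the semi-discrete mKdV and sine-Gordon equations, that the ring has three half twists, and that both $n\alpha_n$ and the shape of the ring converge as $n\to\infty$.

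The closest rigorous result that we know of is due to Kaji, Kajiwara and Shigetomi \cite{KKS}. They constructed moving kaleidocycles from theta functions and deduced that kaleidocycles exist for all $n\ge6$. Such a construction exhibits a circle inside a configuration space. It does not show that the twist angle is minimal or that there are no further configurations, and to our knowledge the conjecture has remained open. In this paper we prove all the statements listed above and determine $\alpha_n$.

Our approach comes from the work of Borodin and Duits \cite{BD} on domino tilings. They parametrize a set of $2\times2$ matrix polynomials with fixed spectrum by an oval of an elliptic curve. Exchanging the two factors of such a polynomial becomes a translation on the curve, and the resulting flow is periodic when the translation is by a torsion point. This mechanism goes back to Moser and Veselov \cite{MV}. For a kaleidocycle, exchanging factors means moving on to the next link. We show that at the critical angle the monodromy of the ring, which has degree $n$, reduces to a polynomial of degree two with fixed spectrum. The oval is then the entire configuration space.

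The reduction uses several other known ideas. Reading the closedness of a space curve from a monodromy with a spectral parameter is standard, see \cite{GS}. The description of all possible monodromies in Section \ref{sec:fact} is a form of the basic theorem of quantum signal processing \cite{LYC,GSLW,H}. It turns the search for $\alpha_n$ into an extremal problem of Chebyshev type, whose solution we describe by a plane tree with four leaves. The relation between such trees and torsion points is due to Pakovich \cite{P}. The recurrence that we find for the hinge angles is McMillan's map \cite{McM}. For related elliptic solutions see \cite{BS} on discrete elastic rods and \cite{CI} on smooth rods of constant torsion.

We work with the usual ideal linkage, in which collisions between solid links are ignored. We do not describe the configuration spaces at non-extremal angles, and we do not prove that the convergence of $n\alpha_n$ is monotone.

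\section{Preliminaries}

In this section we define the linkage and translate its closing conditions into properties of a trigonometric polynomial.

\subsection{Kaleidocycles}

Let $0<\alpha<\pi$. A (non-orientable) kaleidocycle with $n$ links is a sequence of unit vectors $b_j\in\R^3$, $j\in\Z$, such that
\begin{equation}\label{eq:def}
b_{j+n}=-b_j,\qquad b_j\cdot b_{j+1}=\cos\alpha,\qquad \sum_{j=0}^{n-1}b_j\times b_{j+1}=0 .
\end{equation}
The configuration space $\mathcal K_n(\alpha)$ is the set of these sequences modulo $SO(3)$.

Put $t_j=b_j\times b_{j+1}/\sin\alpha$. The \emph{centerline} is the closed polygon $\gamma$ with $\gamma_{j+1}-\gamma_j=t_j$, and the $j$-th hinge is the line through $\gamma_j$ with direction $b_j$. The \emph{hinge angle} $\kappa_j\in\R/2\pi\Z$ is the angle of the rotation about $b_j$ that takes $t_{j-1}$ to $t_j$. Note that $\kappa_{j+n}=-\kappa_j$.

Along the $j$-th edge we let a unit vector $b$ turn uniformly about $t_j$, through the angle $\alpha$, from $b_j$ to $b_{j+1}$. Short segments in the direction of $b$ then sweep out a M\"obius band. If $\gamma$ is embedded, its \emph{number of half twists} is the absolute value of the linking number of $\gamma$ with the boundary of the band.

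\subsection{The monodromy}

We identify $\R^3$ with the span of the quaternions $\qi,\qj,\qk$, and keep $i$ for the complex unit. For a unit vector $e$, the map $v\mapsto \exp(e\theta/2)\,v\exp(-e\theta/2)$ is the rotation by $\theta$ about $e$. We write $\Pi$ for the plane spanned by $\qi$ and $\qj$. Throughout, $\ph$ is a spectral parameter and
$$
a=\alpha/2,\qquad c=\cos\alpha,\qquad x=\cos2\ph .
$$
For $\kappa\in\R^n$, extended by $\kappa_{j+n}=-\kappa_j$, define
\begin{equation}\label{eq:M}
U_j(\ph)=e^{\qi\ph}e^{\qk\kappa_j/2},\qquad G_j=U_1\cdots U_j,\qquad M_\kappa=G_n\,\qi^{-1},
\end{equation}
with $G_0=1$. Then $\qi U_{j+n}=U_j\qi$. Adding $2\pi$ to one of $\kappa_1,\dots,\kappa_n$ changes the sign of $M_\kappa$.

\begin{lemma}\label{lem:closing}
The hinge angles identify $\mathcal K_n(\alpha)$ with the set of $\kappa\in(\R/2\pi\Z)^n$ for which $T=\Re M_\kappa$ satisfies $1-T(\ph)^2=O((\ph-a)^4)$ as $\ph\to a$.
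\end{lemma}
\begin{proof}
Rotate the chain so that $t_0=\qi$ and $b_0=\qk$. By induction, $t_j=G_j\qi G_j^{-1}$ and $b_j=G_j\qk G_j^{-1}$ at $\ph=a$. Conversely, these formulas define a chain with twist angle $\alpha$ for any $\kappa$. The first condition in \eqref{eq:def} holds if and only if $G_n(a)=\pm\qi$. Since $G_n'G_n^{-1}=\sum_{j=0}^{n-1}G_j\qi G_j^{-1}$, the last one holds if and only if $G_n'(a)=0$. Together they say that $\Im M_\kappa=O((\ph-a)^2)$, and $|\Im M_\kappa|^2=1-T^2$.
\end{proof}

\subsection{Factorization}\label{sec:fact}

Let $\mathcal P_n$ be the space of real trigonometric polynomials $f$ of degree at most $n$ with $f(\ph+\pi)=(-1)^nf(\ph)$. Since $e^{in\ph}f$ is a polynomial in $e^{2i\ph}$ of degree at most $n$, a nonzero $f\in\mathcal P_n$ has at most $n$ complex zeros modulo $\pi$.

Let $\mathcal M_n$ be the set of quaternion-valued functions $M$ with components in $\mathcal P_n$ such that $|M|=1$ and $\qk M(\ph)\qk^{-1}=-M(-\ph)$. The last condition says that the real and $\qk$ components are odd, and the other two are even. Clearly $M_\kappa\in\mathcal M_n$. Write the terms of degree $n$ in $M$ as $C\cos n\ph+D\sin n\ph$. For $M=M_\kappa$ the function $e^{-\qi\ph}M$ has degree less than $n$, which gives
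\begin{equation}\label{eq:gauge}
D=\qi C .
\end{equation}
We include proofs of the next two statements, although they are known in other notation \cite{LYC,GSLW,H}.

\begin{lemma}\label{lem:fact}
Every $M\in\mathcal M_n$, $n\geq1$, equals $e^{\qk\theta}M_\kappa e^{-\qk\theta}$ for some $\kappa$ and $\theta$. If \eqref{eq:gauge} holds, we can take $\theta=0$.
\end{lemma}
\begin{proof}
We have $C\in\Pi$ and $D\in\R+\R\qk$, and the terms of degree $2n$ in $|M|^2=1$ give $|C|=|D|$. Hence $D=u_1C$ for a unit vector $u_1\in\Pi$, and we take $u_1=\qi$ if \eqref{eq:gauge} holds. The terms of degree $n$ equal $e^{nu_1\ph}C$, so $e^{-u_1\ph}M\in\mathcal M_{n-1}$. As $\mathcal M_0$ consists of the unit vectors in $\Pi$, repeating this gives
$$
M=e^{u_1\ph}\cdots e^{u_n\ph}e^{\qk\theta_*}\qi^{-1}.
$$
Now write $u_j=e^{\qk\theta_j}\qi e^{-\qk\theta_j}$, put $\theta=\theta_1$, and use $\qi^{-1}=e^{-\qk\theta}\qi^{-1}e^{-\qk\theta}$.
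\end{proof}

For $0<a<\pi/2$ we set
$$
\mathcal T_n(a)=\bigl\{T\in\mathcal P_n \mid T\text{ is odd},\ |T|\le1\text{ on }\R,\ T(\ph)=1+O((\ph-a)^4)\bigr\}.
$$

\begin{corollary}\label{cor:exist}
The space $\mathcal K_n(2a)$ is nonempty if and only if $\mathcal T_n(a)$ is nonempty.
\end{corollary}
\begin{proof}
For a kaleidocycle, one of $\pm\Re M_\kappa$ lies in $\mathcal T_n(a)$. Conversely, let $T\in\mathcal T_n(a)$. Since $1-T^2$ is even and nonnegative, the Fej\'er--Riesz theorem gives $1-T^2=|p(e^{2i\ph})|^2$ with $p$ a real polynomial of degree at most $n$. Write $e^{-in\ph}p(e^{2i\ph})=f+ig$. Then $f$ is even, $g$ is odd, and $T+f\qi+g\qk\in\mathcal M_n$. Apply Lemmas \ref{lem:fact} and \ref{lem:closing}.
\end{proof}

\subsection{Plane trees and elliptic functions}\label{sec:trees}

We need two facts from \cite[Chapter 2]{LZ}. First, if all critical values of a polynomial $S$ of degree $n$ lie in $\{0,1\}$, then $S^{-1}([0,1])$ is a plane tree with $n$ edges. Its vertices are the preimages of $0$ and $1$, and their valencies are their multiplicities. Second, if $S$ and $\tilde S$ are two such polynomials, then any isomorphism of their plane trees that respects the values at the vertices is induced by an affine map $L$ with $\tilde S\circ L=S$.

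We write $\sn,\cn,\dn$ for the Jacobi functions of modulus $k$, and $k'=\sqrt{1-k^2}$. The complete elliptic integrals are $K$ and $E$, and $Z(s)=\int_0^s\dn^2-sE/K$ is the $2K$-periodic zeta function. We will use the addition formulas \cite[Chapter XXII]{WW}
\begin{align}
\cn(s\pm\delta)&=\frac{\cn s\cn\delta\mp\sn s\dn s\sn\delta\dn\delta}{1-k^2\sn^2s\,\sn^2\delta},\label{eq:J1}\\
\cn\delta&=\cn s\cn(s+\delta)+\dn\delta\sn s\sn(s+\delta),\label{eq:J2}\\
Z(s)+Z(\delta)-Z(s+\delta)&=k^2\sn\delta\sn s\sn(s+\delta).\label{eq:J3}
\end{align}

\section{Main results}

The proofs of the results in this section are collected in Section \ref{sec:proofs}.

\subsection{The critical angle}

\begin{theorem}\label{thm:angle}
There are no kaleidocycles \eqref{eq:def} with $n\le5$. For $n\ge6$ there is a unique real polynomial $S_n$ of degree $n$, with critical values in $\{0,1\}$, whose tree consists of four paths leaving a point $c_n\in(-1,1)$ with $S_n(c_n)=1$: the segment $[c_n,1]$ with one edge, the segment $[-1,c_n]$ with $n-5$ edges, and two complex conjugate paths with two edges each.

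Put $\alpha_n=\arccos c_n$. Then $\mathcal K_n(\alpha)\neq\emptyset$ if and only if
$$
\alpha\in[\alpha_n,\pi)\quad(n\text{ odd}),\qquad\qquad \alpha\in[\alpha_n,\pi-\alpha_n]\quad(n\text{ even}).
$$
\end{theorem}

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}
\draw (-4,0)--(1,0);
\draw (0.3,1.3)--(0.08,0.7)--(0,0)--(0.08,-0.7)--(0.3,-1.3);
\foreach \p in {(0,0),(-2,0),(-4,0),(0.3,1.3),(0.3,-1.3)} \filldraw \p circle(.08);
\foreach \p in {(1,0),(-1,0),(-3,0),(0.08,0.7),(0.08,-0.7)} \filldraw[fill=white] \p circle(.08);
\node at (-4.5,0) {$-1$}; \node at (1.35,0) {$1$}; \node at (-0.35,0.25) {$c_n$};
\node at (1.1,1.3) {$\rho+ih$}; \node at (1.1,-1.3) {$\rho-ih$};
\end{tikzpicture}
\end{center}
\caption{A schematic picture of the tree of $S_9$. The polynomial equals $1$ at the black vertices and $0$ at the white ones.}\label{fig:tree}
\end{figure}

We call the four paths \emph{legs}, and denote the two non-real leaves by $\rho\pm ih$, with $h>0$. See Figure \ref{fig:tree}.

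\subsection{An elliptic curve}

Consider the real curve
\begin{equation}\label{eq:curve}
\mathcal E=\bigl\{(y_0,y_1)\in\R^2\mid y_0^2y_1^2+y_0^2+y_1^2-2\rho y_0y_1=h^2\bigr\}.
\end{equation}
It is the real locus of an elliptic curve and consists of one oval. Our main result says that this oval is the configuration space. We put $y_j=\tan(\kappa_j/2)$.

\begin{theorem}\label{thm:circle}
Let $n\ge6$. On $\mathcal K_n(\alpha_n)$ all $y_j$ are finite, and $(y_0,y_1)$ defines a homeomorphism from $\mathcal K_n(\alpha_n)$ onto $\mathcal E$. In particular, $\mathcal K_n(\alpha_n)$ is a circle.
\end{theorem}

\begin{remark}
Replacing $b_j$ by $(-1)^jb_j$ changes $\alpha$ into $\pi-\alpha$. So for even $n$ the space $\mathcal K_n(\pi-\alpha_n)$ is a circle too. For odd $n$ it follows that orientable kaleidocycles, which have $b_{j+n}=b_j$, exist precisely for $\alpha\le\pi-\alpha_n$, and that they form a circle at the endpoint.
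\end{remark}

Passing from one hinge to the next is a translation on $\mathcal E$, and we can identify the torsion point.

\begin{theorem}\label{thm:motion}
For $n\ge6$ there is a modulus $k=k_n\in(0,1)$ such that, with $\delta=6K/n$, the points of $\mathcal K_n(\alpha_n)$ are given by
\begin{equation}\label{eq:motion}
y_j=\frac{k\sn\delta}{\dn\delta}\,\cn(s+j\delta),\qquad s\in\R/4K\Z .
\end{equation}
Moreover,
\begin{equation}\label{eq:cos}
\cos\alpha_n=\cn\delta+\frac{\sn\delta}{\dn\delta}\,Z(\delta).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:mkdv}
In the time variable $s\dn\delta/\sn\delta$, the motion \eqref{eq:motion} solves the semi-discrete mKdV equation $\dot\kappa_j=y_{j+1}-y_{j-1}$. One can write $\kappa_j=\psi_{j-1}-\psi_j$, where $\psi$ solves the semi-discrete sine-Gordon equation
$$
\dot\psi_j-\dot\psi_{j-1}=|1-\rho-ih|\,(\sin\psi_j+\sin\psi_{j-1}).
$$
The bending energy $\sum_{j=1}^n\log(1+y_j^2)$ is constant on $\mathcal K_n(\alpha_n)$.
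\end{corollary}

\subsection{The shape of the ring}

\begin{theorem}\label{thm:shape}
Let $n\ge7$. For every point of $\mathcal K_n(\alpha_n)$, some orthogonal projection maps the centerline bijectively onto a simple star-shaped polygon. In particular, the centerline is embedded and unknotted. The band has three half twists.
\end{theorem}

\subsection{Asymptotics}

\begin{theorem}\label{thm:limit}
As $n\to\infty$, we have $n\alpha_n\to\alpha_\infty:=\inf_{m\ge6}m\alpha_m>0$. The moduli $k_n$ converge to the unique $k\in(0,1)$ with
$$
\alpha_\infty^2=36K(2E-K).
$$
For any choice of points in $\mathcal K_n(\alpha_n)$, the centerlines rescaled to length one converge uniformly, up to rigid motions and shifts of the arc length $r$, to the closed curve with torsion $\alpha_\infty$ and signed curvature $12kK\cn(6Kr)$.
\end{theorem}

\subsection{Overview of the rest of the paper}

In Section \ref{sec:flow} we study a refactorization flow attached to the curve \eqref{eq:curve}, for arbitrary $\rho$ and $h$. In Section \ref{sec:proofangle} we prove Theorem \ref{thm:angle} and show that all extremal kaleidocycles have the same $\Re M_\kappa$, up to sign. This puts them in the setting of Section \ref{sec:flow}, from which the other results are derived in Sections \ref{sec:proofcircle}--\ref{sec:prooflimit}. Appendix \ref{sec:example} treats the case of seven links.

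\section{The flow}\label{sec:flow}

In this section $\rho\in\R$ and $h>0$ are arbitrary, $\mathcal E$ is the curve \eqref{eq:curve}, and
$$
q(x)=(x-\rho)^2+h^2 .
$$
We follow the scheme of \cite[Section 4]{BD}, with quaternions in place of matrices with positive coefficients.

\subsection{The space}

Let $\mathcal S$ be the set of functions
\begin{equation}\label{eq:X}
X(\ph)=C_0+C_1\cos2\ph+y_0\qk\sin2\ph,\qquad C_0,C_1\in\Pi,\quad y_0\in\R,
\end{equation}
that satisfy
\begin{equation}\label{eq:Xcond}
\qi C_1=1+y_0\qk,\qquad |X(\ph)|^2=q(x).
\end{equation}

\begin{proposition}\label{prop:space}
The curve $\mathcal E$ is a smooth simple closed curve, and
\begin{equation}\label{eq:param}
X[y_0,y_1]=(\rho-y_0y_1-x)\qi+(y_0x-y_1)\qj+y_0\qk\sin2\ph
\end{equation}
defines a bijection from $\mathcal E$ onto $\mathcal S$.
\end{proposition}
\begin{proof}
The equation of $\mathcal E$ is equivalent to
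$$
\bigl((1+y_0^2)y_1-\rho y_0\bigr)^2=h^2+(\rho^2+h^2-1)y_0^2-y_0^4 .
$$
The quartic on the right has four simple zeros, of which exactly two are real. This proves the first claim.

The first condition in \eqref{eq:Xcond} says that $C_1=-\qi+y_0\qj$. With $C_0=u\qi-y_1\qj$ we then find
$$
|X|^2=x^2-2(u+y_0y_1)x+u^2+y_0^2+y_1^2 .
$$
This equals $q(x)$ if and only if $u=\rho-y_0y_1$ and $(y_0,y_1)\in\mathcal E$.
\end{proof}

\subsection{Definition of the flow}

For $X\in\mathcal S$ we have $P:=\sin2\ph+X=C_0+e^{2\qi\ph}C_1$. Thus for $U=e^{\qi\ph}e^{\qk\kappa/2}$, with any $\kappa\in\R$, we obtain a factorization $P=UV$ into two factors of degree one. Exchanging them gives
$$
VU=\sin2\ph+U^{-1}XU .
$$
We fix $\kappa$ by requiring that the flow stays in $\mathcal S$.

\begin{proposition}\label{prop:flow}
Let $X=X[y_0,y_1]\in\mathcal S$. Then $U^{-1}XU\in\mathcal S$ if and only if $\tan(\kappa/2)=y_1$. In that case $U^{-1}XU=X[y_1,y_2]$, where
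\begin{equation}\label{eq:rec}
y_2=\frac{2\rho y_1}{1+y_1^2}-y_0 .
\end{equation}
\end{proposition}
\begin{proof}
Rotating by $-2\ph$ about $\qi$ gives
$$
e^{-\qi\ph}Xe^{\qi\ph}=(\rho-y_0y_1-x)\qi+(y_0-y_1x)\qj+y_1\qk\sin2\ph .
$$
Identify $\Pi$ with $\mathbb C$ by $\qi\mapsto1$, $\qj\mapsto i$. The remaining conjugation fixes $\qk$ and multiplies $\Pi$ by $e^{-i\kappa}$. The result has the form \eqref{eq:X} and the correct norm. So it lies in $\mathcal S$ if and only if the coefficient $-(1+iy_1)$ of $x$ is sent to $-(1-iy_1)$, which means that $\tan(\kappa/2)=y_1$. The constant term $\rho+iy_0(1+iy_1)$ is then sent to
$$
\rho\,\frac{1-iy_1}{1+iy_1}+iy_0(1-iy_1),
$$
and by \eqref{eq:param} the imaginary part of this number is $-y_2$.
\end{proof}

\subsection{Linearization of the flow}

Since $2|\rho|<1+\rho^2+h^2$, there is a unique $\chi\in(-1,1)$ with $\rho(1+\chi^2)=\chi(1+\rho^2+h^2)$. The M\"obius involution
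\begin{equation}\label{eq:z}
z(x)=\frac{1-\chi x}{\chi-x}
\end{equation}
preserves the upper half plane, and by the choice of $\chi$ it maps $\rho+ih$ to the imaginary axis. We define $k\in(0,1)$ and then $\delta\in(0,2K)$ by
\begin{equation}\label{eq:kdelta}
z(\rho+ih)=ik'/k,\qquad \cn\delta=\chi .
\end{equation}
Evaluating $\rho+ih=z(ik'/k)$ gives
\begin{equation}\label{eq:rhoh}
\rho=\frac{\cn\delta}{\dn^2\delta},\qquad h=\frac{kk'\sn^2\delta}{\dn^2\delta}.
\end{equation}

\begin{theorem}\label{thm:linear}
Let $A=k\sn\delta/\dn\delta$. The map $s\mapsto(A\cn s,A\cn(s+\delta))$ is a diffeomorphism from $\R/4K\Z$ onto $\mathcal E$. In the coordinate $s$, the flow $(y_0,y_1)\mapsto(y_1,y_2)$ is the translation $s\mapsto s+\delta$.
\end{theorem}
\begin{proof}
Put $p_0=\cn s$ and $p_1=\cn(s+\delta)$. By \eqref{eq:J2} we have $(\cn\delta-p_0p_1)^2=\dn^2\delta\,(1-p_0^2)(1-p_1^2)$, that is,
$$
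k^2\sn^2\delta\;p_0^2p_1^2+\dn^2\delta\,(p_0^2+p_1^2)-2\cn\delta\;p_0p_1=k'^2\sn^2\delta .
$$
After multiplication by $A^2/\dn^2\delta$ this says that $(Ap_0,Ap_1)\in\mathcal E$, by \eqref{eq:rhoh}.

The map is an immersion, because $\sn s$ and $\sn(s+\delta)$ have no common zero. Hence it covers $\mathcal E$. Its first coordinate determines $s$ up to sign, and by \eqref{eq:J1} its second coordinate separates $s$ from $-s$ unless $s\equiv-s$ modulo $4K$. So it is injective. Finally,
\begin{equation}\label{eq:den}
1-k^2\sn^2s\,\sn^2\delta=\dn^2\delta\,(1+A^2\cn^2s),
\end{equation}
so that \eqref{eq:J1} gives $\cn(s+\delta)+\cn(s-\delta)=2\rho\cn s/(1+A^2\cn^2s)$. This is \eqref{eq:rec}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:angle}}\label{sec:proofangle}

By Corollary \ref{cor:exist} we have to find the set
$$
I_n=\{a\in(0,\pi/2)\mid\mathcal T_n(a)\ne\emptyset\}.
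$$
If $T\in\mathcal T_n(a)$, then $T'\in\mathcal P_n$ is nonzero and vanishes to order at least three at $\pm a$. Hence $I_n=\emptyset$ for $n\le5$, and from now on $n\ge6$. By compactness $I_n$ is closed in $(0,\pi/2)$. Bernstein's inequality $|T'|\le n$ shows that $a\ge1/n$ on $I_n$. For even $n$, the \emph{mirror image} $T(\pi/2-\ph)$ of $T\in\mathcal T_n(a)$ lies in $\mathcal T_n(\pi/2-a)$.

We call $T\in\mathcal T_n(a)$ \emph{rigid} if the zeros of $T'$ modulo $\pi$ are triple zeros at $\pm a$ and $n-6$ simple zeros in $(a,\pi-a)$, and if $|T|=1$ at all of them.

\begin{lemma}\label{lem:boundary}
Let $a\in(0,\pi/2)$ be a boundary point of $I_n$, and let $T\in\mathcal T_n(a)$. Then $T$ is rigid, or $n$ is even and the mirror image of $T$ is rigid.
\end{lemma}
\begin{proof}
Put $d=\lceil n/2\rceil$. The odd elements of $\mathcal P_n$ are the functions $\omega(\ph)p(x)$ with $\deg p<d$, where $\omega=\sin\ph$ for odd $n$ and $\omega=\sin2\ph$ for even $n$. In this space we can therefore solve any Hermite interpolation problem with at most $d$ conditions, with values prescribed at points of $(0,\pi/2]$ where $\omega\ne0$ and derivatives prescribed at interior points.

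Let $\ph_1<\dots<\ph_m$ be the points of $[0,\pi/2]\setminus\{a\}$ where $|T|=1$. Let $\epsilon=1$ if $\pi/2$ is one of them, which requires $n$ to be odd, and let $\epsilon=0$ otherwise. The order $\nu$ of the zero of $T'$ at $a$ is odd and at least $3$. Counting zeros of $T'$ in $(-\pi/2,\pi/2]$ gives
\begin{equation}\label{eq:count}
2\nu+2m-\epsilon\le n,\qquad\text{and so}\qquad m\le d-\nu .
\end{equation}
In each of the following three cases we find an odd $R\in\mathcal P_n$ with $R=O((\ph-a)^4)$ and $R(\ph_l)T(\ph_l)<0$ for all $l$.
\begin{enumerate}
\item If $\nu\ge5$, then $m+5\le d$. We find $R$ by interpolation, and we also prescribe $R^{(4)}(a)<0$.
\item If $\nu=3$ and $m\le d-4$, then interpolation applies again.
\item Suppose that $\nu=3$, $m=d-3$, and that there are points $\ph_l$ on both sides of $a$. Then equality holds in \eqref{eq:count}, so $T'$ has no other zeros. The signs $T(\ph_l)$ thus alternate, except that both neighbors of $a$ have the sign $-1$. There are $m-2$ sign changes, and we take $R=\omega(\ph)(x-c)^4p(x)$ with a suitable $p$ of degree $m-2=d-5$.
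\end{enumerate}
In all three cases $d\ge4$. For small $\eps>0$ the function $\tilde T=T+\eps R$ satisfies $\tilde T=1+O((\ph-a)^4)$, $\tilde T^{(4)}(a)<0$, and $|\tilde T|<1$ on $[0,\pi/2]\setminus\{a\}$. For $\tilde a$ close to $a$, interpolation gives a small correction of $\tilde T$ that equals $1+O((\ph-\tilde a)^4)$. Its fourth derivative is still negative in a fixed neighborhood of $a$, and its absolute value is still less than $1$ on the rest of $[0,\pi/2]$. It therefore belongs to $\mathcal T_n(\tilde a)$. So $a$ is an interior point of $I_n$, a contradiction.

It follows that $\nu=3$, $m=d-3$, and all $\ph_l$ lie on one side of $a$. Equality holds in \eqref{eq:count}, and for odd $n$ this forces $\ph_m=\pi/2$. If all $\ph_l$ lie to the right of $a$, then $T$ is rigid. Otherwise $n$ is even and the mirror image is rigid.
\end{proof}

\begin{lemma}\label{lem:rigid}
If $T\in\mathcal T_n(a)$ is rigid, then the polynomial $S$ defined by $S(\cos2\ph)=T(\ph)^2$ has the properties of $S_n$ in Theorem \ref{thm:angle}, with center $c=\cos2a$. At most one polynomial has these properties. Hence for each $n$ there is at most one rigid pair $(a,T)$.
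\end{lemma}
\begin{proof}
The function $T'$ has $n$ real zeros modulo $\pi$. So $T$ and $S$ have degree exactly $n$, and $T'$ has no further complex zeros. From $-\sin2\ph\,S'(\cos2\ph)=TT'$ we see that the critical values of $S$ lie in $\{0,1\}$.

On $[0,a]$ the function $T$ increases from $0$ to $1$, and on $[a,\pi-a]$ it runs $n-5$ times monotonically between $1$ and $-1$. Hence $[c,1]$ is one edge of the tree, and $[-1,c]$ consists of $n-5$ edges. The multiplicity of $S$ is four at $c$, one at $\pm1$, and two at the other vertices in $[-1,1]$. The remaining four edges thus form two branches, each attached to $c$ by one edge. These branches are complex conjugate, so each is a path with two edges. Since a tree has no cycles, they meet the real axis only at $c$.

The trees of two such polynomials are related by an isomorphism that fixes $1$ and $-1$. By Section \ref{sec:trees} it is induced by an affine map, which must be the identity.
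\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:angle}]
For even $n$ we have $\pi/4\in I_n$, as is shown by $T=\frac12(3\sin2\ph-\sin^32\ph)$. For odd $n$, consider
\begin{equation}\label{eq:p7}
p(Y)=\frac{35}{16}\int_0^Y(1-u^2)^3\,du .
\end{equation}
We have $p(1)=1$, and $|p|\le1$ in a neighborhood of $[-1,1]$. So $p(\sin\ph/\sin a)\in\mathcal T_n(a)$ for all $a$ close to $\pi/2$.

Thus $I_n$ has a smallest element, which is a boundary point. By Lemmas \ref{lem:boundary} and \ref{lem:rigid} there is exactly one rigid pair $(a_n,T_n)$. Hence $S_n$ exists, it is unique, and $\alpha_n=2a_n$. For odd $n$ the only boundary point of $I_n$ in $(0,\pi/2)$ is $a_n$, and so $I_n=[a_n,\pi/2)$.

For even $n$ the only possible boundary points are $a_n$ and $\pi/2-a_n$. The function $T_n'$ has mean zero, and it is a multiple of $(x-c_n)^3\prod_l(x-x_l)$, with $(n-6)/2$ numbers $x_l<c_n$. The even powers of $x=\cos2\ph$ have positive mean and the odd powers have mean zero. For $n=6$ this gives $c_6=0$. For $n\ge8$ it gives $c_n>0$, since otherwise the product would have nonnegative coefficients and a positive coefficient of $x^4$. Therefore $a_n\le\pi/4$. As $I_n$ is symmetric and contains $\pi/4$, we conclude that $I_n=[a_n,\pi/2-a_n]$.
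\end{proof}

At $a=a_n$ the second alternative in Lemma \ref{lem:boundary} requires $a_n=\pi/4$. Then $n=6$ and the two alternatives coincide. We have thus also shown that
\begin{equation}\label{eq:unique}
\mathcal T_n(a_n)=\{T_n\}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:circle}}\label{sec:proofcircle}

From now on $a=a_n$ and $T=T_n$, and $\rho\pm ih$ are the non-real leaves of the tree. The zeros of $1-S_n$ are a fourfold zero at $c_n$, double zeros in $(-1,c_n)$, simple zeros at $\rho\pm ih$, and a simple zero at $-1$ if $n$ is odd. Since $1+x=2\cos^2\ph$, it follows that
\begin{equation}\label{eq:pell}
1-T(\ph)^2=W(\ph)^2q(x),
\end{equation}
where $W\in\mathcal P_{n-2}$ is even and has only real zeros. Let $\tau\sin n\ph$ be the leading term of $T$. By \eqref{eq:pell}, we can choose the sign of $W$ so that its leading term is $2\tau\cos(n-2)\ph$.

\begin{lemma}\label{lem:reduction}
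The monodromies $M_\kappa$ with $\Re M_\kappa=T$ are exactly the functions $T+WX$ with $X\in\mathcal S$.
\end{lemma}
\begin{proof}
Let $M\in\mathcal M_n$ have real part $T$. By \eqref{eq:pell}, each component of $\Im M$ is bounded by $|W|\sqrt q$ on $\R$. Since all zeros of $W$ are real, such a component is $W$ times an element of $\mathcal P_2$ of the same parity. So $M=T+WX$, with $X$ of the form \eqref{eq:X} and $|X|^2=q$. Conversely, every such $X$ gives an element of $\mathcal M_n$.

The terms of degree $n$ in $T+WX$ are $\tau C_1\cos n\ph+\tau(1+y_0\qk)\sin n\ph$. Hence \eqref{eq:gauge} is equivalent to the first condition in \eqref{eq:Xcond}, and the claim follows from Lemma \ref{lem:fact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Take a point of $\mathcal K_n(\alpha_n)$, and choose real representatives of its hinge angles such that $M_\kappa(a)=1$. Then $\Re M_\kappa=T$ by \eqref{eq:unique}. Let $M_j=U_{j+1}\cdots U_{j+n}\qi^{-1}$ be the monodromy based at the $j$-th hinge. Since $M_{j+1}=U_{j+1}^{-1}M_jU_{j+1}$, all $M_j$ have real part $T$. By Lemma \ref{lem:reduction},
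\begin{equation}\label{eq:lax}
M_j=T+WX_j,\qquad X_j\in\mathcal S,\qquad X_{j+1}=U_{j+1}^{-1}X_jU_{j+1}.
\end{equation}
Proposition \ref{prop:flow} now shows that all $y_j=\tan(\kappa_j/2)$ are finite, that $X_j=X[y_j,y_{j+1}]$, and that any three consecutive $y_j$ are related by \eqref{eq:rec}. So $(y_0,y_1)$ lies on $\mathcal E$ and determines the kaleidocycle.

Conversely, let $X\in\mathcal S$. By Lemma \ref{lem:reduction} we have $T+WX=M_\kappa$ for some $\kappa$, and by Lemma \ref{lem:closing} this $\kappa$ is a point of $\mathcal K_n(\alpha_n)$, with $X_0=X$. We have obtained a continuous bijection from the compact space $\mathcal K_n(\alpha_n)$ onto $\mathcal E$, which is therefore a homeomorphism.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:motion} and Corollary \ref{cor:mkdv}}

\begin{proof}[Proof of Theorem \ref{thm:motion}]
Theorems \ref{thm:circle} and \ref{thm:linear} give \eqref{eq:motion}, with $k$ and $\delta$ defined by \eqref{eq:kdelta}. We will compute $\delta$ from the lengths of the legs.

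The map \eqref{eq:z} sends $\infty$ to $\cn\delta$, and it sends the leaves $-1$, $1$, $\rho\pm ih$ to $1$, $-1$, $\pm ik'/k$. The complement of the tree in the Riemann sphere is simply connected. On it,
$$
w(x)=\delta-\int_{\cn\delta}^{z(x)}\frac{dz}{\sqrt{(1-z^2)(k'^2+k^2z^2)}}
$$
defines a bounded holomorphic function, where the root is positive for $z\in(-1,1)$. Integration along this interval gives $w(-1)=0$ and $w(1)=2K$. A non-real leaf can be reached within its own half plane. That half plane contains no other branch point, so the integral does not depend on the path. Going first to $z=0$, where $w=K$, and then along the imaginary axis, we find
$$
w(\rho+ih)+w(\rho-ih)=2K .
$$
The integrand changes sign across each leg. Hence on the leg that ends in the leaf $e$, the two boundary values of $w$ add up to $2w(e)$.

Let $\ell_e$ be the number of edges of that leg, and define
$$
g(\zeta)=\sum_{S_n(x)=\zeta}w(x)-\sum_e\ell_ew(e),\qquad \zeta\in\mathbb C\setminus[0,1].
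$$
This function is bounded and holomorphic. A point of $(0,1)$ has one preimage on each edge, so the two boundary values of $g$ on $(0,1)$ add up to zero. Then $g^2$ extends to a bounded entire function. Thus $g$ is constant, and the constant is zero. Letting $\zeta\to\infty$ gives
$$
n\delta=(n-5)\cdot0+1\cdot2K+2\cdot2K=6K .
$$

It remains to prove \eqref{eq:cos}. Put $v=X_0(a)$. By \eqref{eq:lax} we have $v=G_jX_jG_j^{-1}$ at $\ph=a$, and so \eqref{eq:param} gives
\begin{equation}\label{eq:v}
v\cdot t_j=\rho-y_jy_{j+1}-c_n,\qquad v\cdot b_j=y_j\sin\alpha_n .
\end{equation}
From $\sum_{j=0}^{n-1} t_j=0$ we get $c_n=\rho-\frac1n\sum_{j=0}^{n-1} y_jy_{j+1}$ for all $s$. We average this over $s$. By \eqref{eq:J2} and \eqref{eq:J3}, the mean of $\cn s\cn(s+\delta)$ is $\cn\delta-\dn\delta\,Z(\delta)/(k^2\sn\delta)$. Inserting this and \eqref{eq:rhoh} gives \eqref{eq:cos}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mkdv}]
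By \eqref{eq:J1} and \eqref{eq:den},
$$
y_{j+1}-y_{j-1}=\frac{\sn\delta}{\dn\delta}\,\frac{2}{1+y_j^2}\,\frac{dy_j}{ds}=\frac{\sn\delta}{\dn\delta}\,\frac{d\kappa_j}{ds}.
$$
Next, write $X_j(0)=\sqrt{q(1)}\,(\qi\cos\psi_j+\qj\sin\psi_j)$. Then \eqref{eq:lax} gives $\kappa_j=\psi_{j-1}-\psi_j$, and \eqref{eq:param} gives $\sqrt{q(1)}\sin\psi_j=y_j-y_{j+1}$. The sine-Gordon equation follows. The time derivative of the energy is $\sum_{j=1}^ny_j(y_{j+1}-y_{j-1})$, which vanishes because $y_{j+n}=-y_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shape}}

\begin{proof}
We project along the vector $v$ in \eqref{eq:v}. In order to find the winding number of the projection, we keep the hinge angles fixed and let $\ph$ vary in $(0,\pi/2)$. Put
$$
v=X_0=G_jX_jG_j^{-1},\qquad t_j=G_j\qi G_j^{-1},\qquad \xi_j=\tfrac12G_jX_j'G_j^{-1},
$$
where the prime denotes $\partial/\partial\ph$. Differentiating \eqref{eq:lax} gives $\xi_{j+1}=\xi_j+v\times t_j$. So at $\ph=a$ the projection of the polygon $(\xi_j)$ to $v^\perp$ is similar to the projection of the centerline.

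From \eqref{eq:param} and $|v|^2=q(x)$ we obtain
$$
\xi_j\cdot t_j=\sin2\ph,\qquad v\cdot\xi_j=(\rho-x)\sin2\ph,\qquad v\cdot t_j=\rho-x-y_jy_{j+1}.
$$
Together with the equation of $\mathcal E$, this gives
\begin{align*}
\det(v,\xi_j,\xi_{j+1})&=|v|^2\,\xi_j\cdot t_j-(v\cdot\xi_j)(v\cdot t_j)=\bigl(h^2+(\rho-x)y_jy_{j+1}\bigr)\sin2\ph\\
&=\tfrac12\bigl(h^2+y_j^2y_{j+1}^2+y_j^2+y_{j+1}^2-2xy_jy_{j+1}\bigr)\sin2\ph>0 .
\end{align*}
Hence the angle about $v$ from $\xi_j$ to $\xi_{j+1}$ lies in $(0,\pi)$. Let $N(\ph)$ be the sum of these angles over $j=0,\dots,n-1$. The first claim of the theorem follows once we show that $N(a)=2\pi$. By continuity in $s$ we may assume, here and in the computation of the linking number, that no $y_j$ vanishes. By \eqref{eq:motion}, the sequence $y_0,\dots,y_n$ then changes sign exactly three times.

As $\ph\to0$ we have $\xi_j\to y_j\qk$, and as $\ph\to\pi/2$ we have $\xi_j\to(-1)^{j+1}y_j\qk$. In both cases $v$ tends to a nonzero vector in $\Pi$. Therefore
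\begin{equation}\label{eq:ends}
N(0+)=3\pi,\qquad N(\tfrac\pi2-)=(n-3)\pi .
\end{equation}
Write $M_0=\cos\Theta+\sin\Theta\,v/|v|$, with $\Theta$ continuous, $\cos\Theta=T$ and $\sin\Theta=W\sqrt q$. Since $X_n=\qi^{-1}X_0\qi$, we have $\xi_n=M_0\xi_0M_0^{-1}$. So $N-2\Theta$ takes values in $2\pi\Z$ and is constant.

Now $T'=-\Theta'W\sqrt q$. Comparing the zeros of $T'$ and $W$, we see that the only zero of $\Theta'$ in $(0,\pi/2)$ is a simple zero at $a$. Each edge of the tree in $[-1,1]$ changes $\Theta$ by $\pm\pi/2$. Thus, for some sign $\eta$,
$$
N(a)-N(0+)=\eta\pi,\qquad N(\tfrac\pi2-)-N(a)=-\eta(n-5)\pi .
$$
As $n>6$, \eqref{eq:ends} forces $\eta=-1$, and so $N(a)=2\pi$.

To count the half twists, round off each corner of $\gamma$ by a small arc in the plane perpendicular to $b_j$, and keep $b=b_j$ on this arc. By \eqref{eq:v}, $v\cdot b$ is a nonzero constant on each arc. Along each edge, the component of $v$ normal to $\gamma$ is a nonzero constant vector, and $b$ turns relative to it through the angle $\alpha_n<\pi$, always in the same direction. In particular, $v$ is nowhere tangent to $\gamma$. The framing of $\gamma$ given by $v$ has linking number zero, because the projection is simple.

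The linking number that we want is therefore the number of turns that $b$ makes relative to this framing during two circuits. The function $v\cdot b$ vanishes once on each edge with $y_jy_{j+1}<0$ and nowhere else, and each zero is passed in the same direction of rotation. In two circuits there are six zeros, and hence three turns.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}\label{sec:prooflimit}

\begin{proof}
We first show that
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}n\alpha_n\le m\alpha_m\qquad\text{for every }m\ge6 .
\end{equation}
Let $\psi\neq0$ be a real even Schwartz function with Fourier spectrum in $[-\frac12,\frac12]$, and put $g(u)=\int_u^\infty r\psi(r)^2dr$. Then $g$ is a positive even Schwartz function with spectrum in $[-1,1]$, and it is strictly decreasing on $[0,\infty)$. With $u_0=ma_m$ and a small $\eps>0$, define
$$
f(u)=T_m(u/m)\left(1-\Bigl(1-\frac{g(\eps u)}{g(\eps u_0)}\Bigr)^4\right).
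$$
This is an odd Schwartz function with spectrum in $[-1-4\eps,1+4\eps]$. It satisfies $f=1+O((u-u_0)^4)$ and $f^{(4)}(u_0)<0$, and $|f|<1$ away from $\pm u_0$.

Put $L=n/(1+4\eps)$ and $f_n(u)=\sum_{l\in\Z}(-1)^{nl}f(u+l\pi L)$. By Poisson summation, $f_n(L\ph)$ is an odd element of $\mathcal P_n$. Moreover, $f_n-f\to0$ in the $C^4$ norm on $[-\pi L/2,\pi L/2]$. The four functions $u^{2l+1}g(u)$, $l=0,1,2,3$, have linearly independent $3$-jets at $u_0$. By adding $o(1)$ multiples of their periodizations to $f_n$, we can thus restore the condition $f_n=1+O((u-u_0)^4)$. For large $n$ the result is bounded by $1$ in absolute value, as in the proof of Lemma \ref{lem:boundary}. Hence $a_n\le u_0/L$, and \eqref{eq:limsup} follows by letting $\eps\to0$. Since also $n\alpha_n\ge2$, we have $n\alpha_n\to\alpha_\infty>0$.

Next we consider the moduli. For small $\delta$, formula \eqref{eq:cos} gives
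\begin{equation}\label{eq:expansion}
1-c_n=\delta^2\Bigl(\frac EK-\frac12+O(\delta^2)\Bigr),
\end{equation}
uniformly in $k$. Suppose that $k_n\to1$ and $\delta\to\delta_0\in[0,\infty]$ along a subsequence, and note that $\delta\leq K$ and $Z(\delta)=\int_0^\delta\dn^2-6E/n$. If $\delta_0=0$, then \eqref{eq:expansion} is eventually negative. If $0<\delta_0<\infty$, then \eqref{eq:cos} tends to $\cosh\delta_0$. If $\delta_0=\infty$, then $\sn\delta\to1$, $\dn\delta\to0$ and $\liminf Z(\delta)\ge1$, so \eqref{eq:cos} tends to infinity. Each case contradicts $c_n<1$.

So $k_n$ stays away from $1$, and $\delta\to0$. By \eqref{eq:expansion}, every limit point $k$ satisfies $\alpha_\infty^2=36K(2E-K)$. The function $K(2E-K)=E^2-(K-E)^2$ is strictly decreasing in $k$, and therefore $k_n$ converges. The limit is not zero, since $\alpha_\infty\le7\alpha_7<3\pi$ by Appendix \ref{sec:example}.

Finally, \eqref{eq:motion} gives $n\kappa_j=12kK\cn(s+6Kj/n)+o(1)$, uniformly for bounded $s$ and $0\le j\le n$. At $\ph=a$ the recursion $G_{j+1}=G_jU_{j+1}$ is thus a consistent one-step scheme, with step $1/n$, for the Frenet equation
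$$
\frac{dG}{dr}=\tfrac12G\,\bigl(\alpha_\infty\qi+12kK\cn(s+6Kr)\qk\bigr).
$$
Along any subsequence on which the phases $s$ converge, the frames and the rescaled centerlines therefore converge uniformly. The limit curve is closed, and up to a rigid motion a change of $s$ only shifts its arc length parameter.
\end{proof}

\appendix

\section{Example: seven links}\label{sec:example}

For $n=6$ we found $\alpha_6=\pi/2$, which is the classical kaleidocycle. For $n=7$, rigidity says that $T_7'$ is a multiple of $(\sin^2a-\sin^2\ph)^3\cos\ph$ and that $T_7(\pi/2)=-1$. So $T_7=p(\sin\ph/\sin a)$ with $p$ as in \eqref{eq:p7}, and $p(1/\sin a)=-1$. Since
$$
16\,(1+p(Y))=(1+Y)^4(16-29Y+20Y^2-5Y^3),
$$
the number $r=\sin(\alpha_7/2)$ is the only real solution of
$$
16r^3-29r^2+20r-5=0 .
$$
The left-hand side is increasing, and it is positive at $r=3/5<\sin(3\pi/14)$. This shows that $7\alpha_7<3\pi$. Numerically, $r\approx0.5935$, $\cos\alpha_7\approx0.2954$ and $\alpha_7\approx72.8^\circ$. The curve \eqref{eq:curve} has $\rho\approx0.450$ and $h\approx1.220$, and $k_7^2\approx0.636$. The flow is translation by $3/14$ of the real period, which is a torsion point of order fourteen.

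\end{document}
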